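# Near-Optimal Noise Adding Mechanisms for Approximate Differential Privacy from a Single Density Bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Geng and Viswanath proved that, for integer-valued and histogram-like queries in the high privacy regime, the better of uniform noise and discrete Laplacian noise is within a constant factor of the optimal $(\epsilon,\delta)$-differentially private noise, both in magnitude and in power. We derive their theorem from one inequality: after smoothing by a uniform random variable, the magnitude of any private noise has a density at most $2\delta+(e^\epsilon-1)$ times its tail probability, where the factor multiplying the tail is $e^\epsilon-1$ alone. Replacing the tail probability by $1$ already proves the theorem, and it lowers the multi-dimensional constants from $8.49$ and $113$ to $3$ and $12$. Keeping the tail gives their four regime-specific constants, now in every dimension. The proof needs no linear programming, group privacy or induction.

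## I. Introduction

A release mechanism is differentially private [1], [2] if one individual's record has little influence on the distribution of its output. Parameters $\epsilon$ and $\delta$ bound the multiplicative and additive parts of this influence. For a numerical query, the usual method is to add independent noise, and one wants to know how small that noise can be.

Geng and Viswanath [3] answered this for queries with values in $\mathbb Z^d$ and $\ell^1$ sensitivity $\Delta$. They showed that only a constant factor is lost by ignoring one of the two parameters. One may set $\epsilon=0$ and add uniform noise, or set $\delta=0$ and add discrete Laplacian noise, whichever is cheaper. The difficulty is the lower bound, for which they construct six solutions of dual linear programs.

We replace all six by one observation. The privacy constraint for a half-line bounds the probability of an interval of length $\Delta$, and these interval probabilities are the density of a smoothed version of the noise.

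### A. Summary of Our Results

For $m\ge1$, the $\ell^m$ cost of a noise vector $x$ is $\sum_i|x_i|^m$. Write $V^*$ for the optimal expected cost, and $V^{\rm uni}$ and $V^{\rm Lap}$ for the expected costs of the two mechanisms. Put
$$\kappa_1=1-2\log\tfrac32,\qquad \kappa_2=2-4\log\tfrac32-2\log^2\tfrac32 .$$

**Theorem 1.** *The following hold in every dimension $d\ge1$ and for every sensitivity $\Delta\ge1$.*

* **(a)** *If $\epsilon=0$, $\Delta=1$ and $1/\delta$ is an integer, then uniform noise is optimal for every cost $\sum_i\mathcal L(|x_i|)$ with $\mathcal L$ nondecreasing.*

* **(b)** *If $\epsilon=0$, then $V^{\rm uni}/V^*\to1$ as $\delta\to0$, for every $\ell^m$ cost.*

* **(c)** *We have*
$$\limsup_{(\epsilon,\delta)\to(0,0)}\frac{\min(V^{\rm uni},V^{\rm Lap})}{V^*}\le\begin{cases}3&\text{for the }\ell^1\text{ cost},\\ (1+\sqrt6)^2<12&\text{for the }\ell^2\text{ cost}.\end{cases}$$
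*In this limit, $V^*=\Theta\big(d\Delta^m\min(\epsilon^{-m},\delta^{-m})\big)$ for $m=1,2$.*

* **(d)** *As $(\epsilon,\delta)\to(0,0)$ in each regime below, the upper limit of the indicated ratio is at most the value shown.*

| Regime | Ratio | $\ell^1$ cost | $\ell^2$ cost |
|---|---|---|---|
| $\epsilon\le\delta$ | $V^{\rm uni}/V^*$ | $1/(4\kappa_1)\approx1.32$ | $1/(12\kappa_2)\approx1.69$ |
| $\delta\le\epsilon$ | $V^{\rm Lap}/V^*$ | $1/\kappa_1\approx5.29$ | $2/\kappa_2\approx40.5$ |

Parts (a)–(c) contain all six items in the summary of results of [3]. The constants obtained there for (c) are $1/\kappa_1$ and $2/\kappa_2$ when $d=1$, and about $8.49$ and $113$ for general $d$. Part (d) extends Corollaries 12–15 of [3] from $d=1$ to all $d$, with the same constants. Our proof uses no result from [3] or from the other works cited below.

### B. Related Work

Geng, Ding, Guo and Kumar [4] show that truncated Laplacian noise is asymptotically optimal for a real-valued query in several high privacy regimes. Their lower bounds invoke Theorem 8 of [3], so they inherit its duality proof. In [5] the same authors solve the real-valued case $\epsilon=0$ for symmetric unimodal noise. Koufogiannis, Han and Pappas [6] express a Lipschitz version of pure privacy as a differential inequality, which they treat by linear programming.

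The closest work is that of Awan and Ramasethu [7], which provides the shortest earlier route to Theorem 1 that we know. They bound the probability of an interval by the total variation distance between the noise and its translate, using a half-line as the test. They then control translates by every multiple of the sensitivity through group privacy, and express the result through iterates of a tradeoff function, with separate even and odd cases. To reach (c) from there, one evaluates the iterates, sums the resulting tail bounds and passes to the limit. They also identify the stochastically smallest integer noise at sensitivity one, which covers (a) for $d=1$.

We use half-lines as well, as does [3], but only with the shifts $\pm\Delta$. For (a)–(c), the recursion is removed altogether, and the only integral in the lower bound is that of $t^{m-1}$ times a linear function. For (d), a single integrating factor takes its place.

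Two further ingredients are known. Smoothing by a uniform variable to turn interval probabilities into a density is a standard device for concentration functions. So is the passage from a bounded density to a moment bound. See Bobkov and Chistyakov [8], and Bobkov, Marsiglietti and Melbourne [9, Proposition 2.1 and Lemma 8.1]. It is also known that $(\epsilon,\delta)$-privacy bounds total variation by about $\delta+\epsilon/2$; see Ghazi and Issa [10]. This is the quantity behind (c).

Our contribution is to combine these ideas in Lemma 2, which retains the tail term, and to show that this one inequality gives the whole theorem. The two mechanisms are those of [3]. The discrete Laplacian is the geometric mechanism of [11].

### C. Organization

Section II states the problem and proves the density bound. Sections III and IV deduce Theorem 1 for $d=1$, first with $\epsilon=0$ and then in general. Section V passes to all dimensions. The appendices, which the main proof does not use, treat the non-asymptotic and general-cost lower bounds of [3].

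## II. Problem Formulation

### A. Cost-Minimization Formulation

Fix integers $d,\Delta\ge1$ and parameters $\epsilon\ge0$ and $0\le\delta\le1$, not both zero. A noise adding mechanism answers a query $q$ on a database $D$ with $q(D)+X$, where the law of $X\in\mathbb Z^d$ does not depend on $D$. Following [3], we call $X$ *private* if
$$\Pr[X\in S]\le e^\epsilon\Pr[X\in S+v]+\delta\qquad\text{for all }S\subseteq\mathbb Z^d,\ v\in\mathbb Z^d,\ \|v\|_1\le\Delta. \tag{1}$$
The optimal cost $V^*$ is the infimum of the expected cost over private $X$. Note that $-X$ is private whenever $X$ is.

We set $V^{\rm uni}=\infty$ if $\delta=0$, and $V^{\rm Lap}=\infty$ if $\epsilon=0$. Every $o(1)$ refers to the limit $(\epsilon,\delta)\to(0,0)$. We abbreviate
$$\theta=e^\epsilon-1,\qquad M=2\delta+\theta .$$

### B. The Privacy Constraint as a Density Bound

Let $d=1$ and let $X$ be private. Take $U$ uniform on $[-\frac12,\frac12]$ and independent of $X$, and define
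$$Z=X/\Delta,\qquad Y=|Z+U| .$$

**Lemma 2.** *The variable $Y$ has a density $f$ satisfying*
$$f(t)\le2\delta+\theta\Pr[Y>t]\qquad(t>0). \tag{2}$$

*Proof.* Apply (1) with $S=\{x\in\mathbb Z:x/\Delta>t-\frac12\}$ and $v=\Delta$, and subtract $\Pr[Z>t+\frac12]$ from both sides. For every real $t$, this gives
$$\Pr\big[t-\tfrac12<Z\le t+\tfrac12\big]\le\delta+\theta\Pr\big[Z>t+\tfrac12\big]\le\delta+\theta\Pr[Z+U>t]. \tag{3}$$
The left side is the density of $Z+U$ at $t$. Adding the same inequality for $-Z-U$ gives (2). ∎

The two mechanisms are already visible in (2). If equality holds on the support of $Y$, then $Y$ is uniform when $\epsilon=0$ and exponential when $\delta=0$.

Bounding the probability in (2) by $1$ gives $f\le M$, and therefore
$$\Pr[Y\le t]\le Mt\qquad(t\ge0). \tag{4}$$

**Corollary 3.** *If $m\ge1$ and $M<1$, then*
$$\mathbb E|X|^m\ \ge\ (1-M)^m\Delta^m\,\mathbb EY^m\ \ge\ \frac{(1-M)^m\Delta^m}{(m+1)M^m}. \tag{5}$$

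*Proof.* The second inequality follows from (4):
$$\mathbb EY^m=\int_0^\infty mt^{m-1}\Pr[Y>t]\,dt\ge\int_0^{1/M}mt^{m-1}(1-Mt)\,dt=\frac1{(m+1)M^m}.$$
Since $m+1\le2^m$, the norm $\|Y\|_m=(\mathbb EY^m)^{1/m}$ is thus at least $1/(2M)$. The triangle inequality now gives $\|Z\|_m\ge\|Y\|_m-\frac12\ge(1-M)\|Y\|_m$, which is the first inequality. ∎

## III. $(0,\delta)$-Differential Privacy

In this section and the next, all costs refer to $d=1$. We verify the privacy of the two mechanisms for general $d$, since the argument is the same.

### A. Lower Bound

When $\epsilon=0$ we have $M=2\delta$. For the $\ell^m$ cost, (5) then gives
$$V^*\ge(1-o(1))\frac{\Delta^m}{(m+1)(2\delta)^m}. \tag{6}$$
If also $\Delta=1$, then $|X|\le k$ implies $Y\le k+\frac12$. By (4), every private $X$ then satisfies
$$\Pr[|X|\le k]\le\min\{1,(2k+1)\delta\}\qquad(k=0,1,2,\dots). \tag{7}$$

### B. Upper Bound: Uniform Noise Mechanism

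Let $N=\lceil\Delta/\delta\rceil$, and let $W$ be uniform on the box $Q=\{-\lfloor N/2\rfloor,\dots,\lceil N/2\rceil-1\}^d$. This agrees with the mechanism of [3], where $\Delta/(2\delta)$ is assumed to be an integer. All points of $Q$ have the same mass, so for $\|v\|_1\le\Delta$,
$$\Pr[W\in S]-\Pr[W\in S+v]\le\Pr[W+v\notin Q]\le\sum_i\frac{|v_i|}N\le\delta .$$
Hence $W$ is private for every $\epsilon\ge0$.

For $d=1$, the moment $\mathbb E|W/N|^m$ is a Riemann sum for $\int_{-1/2}^{1/2}|u|^m\,du=2^{-m}/(m+1)$. Therefore
$$V^{\rm uni}=(1+o(1))\frac{\Delta^m}{(m+1)(2\delta)^m}. \tag{8}$$

### C. Comparison of the Bounds

*Proof of Theorem 1(a) and (b) for $d=1$.* Under the hypotheses of (a) we have $N=1/\delta$, so $W$ attains equality in (7) for every $k$. It therefore minimizes every term of
$$\mathbb E\mathcal L(|X|)=\mathcal L(0)+\sum_{k\ge0}\big(\mathcal L(k+1)-\mathcal L(k)\big)\Pr[|X|>k].$$
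This proves (a). Part (b) follows from (6), (8) and $V^*\le V^{\rm uni}$. ∎

## IV. $(\epsilon,\delta)$-Differential Privacy

### A. Lower Bound

Since $M=(1+o(1))(2\delta+\epsilon)$, Corollary 3 gives, for the $\ell^m$ cost,
$$V^*\ge(1-o(1))\frac{\Delta^m}{(m+1)(2\delta+\epsilon)^m}. \tag{9}$$
This suffices for (c). For (d) we keep the tail term in (2).

**Corollary 4.** *For the $\ell^m$ cost with $m=1,2$,*
$$V^*\ge(1-o(1))\frac{\kappa_m\Delta^m}{\max(\epsilon,\delta)^m}. \tag{10}$$

*Proof.* Let $\beta=\max(\theta,\delta)$ and $G(t)=\Pr[Y>t]$. The function $G$ is Lipschitz, and (2) gives $-G'\le\beta(2+G)$ almost everywhere. So $e^{\beta t}(2+G(t))$ is nondecreasing, and it equals $3$ at $t=0$. Hence $G(t)\ge3e^{-\beta t}-2$, and
$$\mathbb EY^m\ge\beta^{-m}\int_0^{\log(3/2)}ms^{m-1}(3e^{-s}-2)\,ds=\kappa_m\beta^{-m}.$$
Now use the first inequality in (5), together with $\beta=(1+o(1))\max(\epsilon,\delta)$. ∎

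### B. Upper Bound: Discrete Laplacian Mechanism

For $\epsilon>0$, let $\lambda=e^{-\epsilon/\Delta}$, and give $x\in\mathbb Z^d$ the mass $p(x)=\big(\frac{1-\lambda}{1+\lambda}\big)^d\lambda^{\|x\|_1}$. The triangle inequality gives $p(x)\le e^\epsilon p(x+v)$ for $\|v\|_1\le\Delta$, so this noise is private. For $d=1$, summing the series gives
$$V^{\rm Lap}=\begin{cases}\dfrac{2\lambda}{1-\lambda^2}=\dfrac1{\sinh(\epsilon/\Delta)}\le\dfrac\Delta\epsilon&\text{for the }\ell^1\text{ cost},\\[3mm] \dfrac{2\lambda}{(1-\lambda)^2}=\dfrac1{2\sinh^2(\epsilon/(2\Delta))}\le\dfrac{2\Delta^2}{\epsilon^2}&\text{for the }\ell^2\text{ cost}.\end{cases} \tag{11}$$

### C. Comparison of the Bounds

*Proof of Theorem 1(c) and (d) for $d=1$.* Put $B=\min(V^{\rm uni},V^{\rm Lap})$. We apply (9), and then bound the term containing $\delta$ by (8) and the term containing $\epsilon$ by (11). For the $\ell^1$ cost,
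$$\frac B{V^*}\le(1+o(1))\Big(\frac{4\delta B}\Delta+\frac{2\epsilon B}\Delta\Big)\le1+2+o(1).$$
For the $\ell^2$ cost,
$$\sqrt{\frac B{V^*}}\le(1+o(1))\Big(\frac{\delta\sqrt{12B}}\Delta+\frac{\epsilon\sqrt{3B}}\Delta\Big)\le1+\sqrt6+o(1).$$
Moreover, $V^*$ lies between the right side of (9) and $B$, both of which have order $\Delta^m/\max(\epsilon,\delta)^m$. This proves (c).

For (d), divide (8) by (10) when $\epsilon\le\delta$, and divide (11) by (10) when $\delta\le\epsilon$. ∎

## V. The Multi-dimensional Setting

*Proof of Theorem 1 for general $d$.* Let $X\in\mathbb Z^d$ be private. In (1), take $S=\{x:x_i\in A\}$ with $A\subseteq\mathbb Z$, and take $v$ along the $i$th axis. This shows that each coordinate $X_i$ is a private scalar noise with the same $\epsilon$, $\delta$ and $\Delta$.

Every cost in Theorem 1 is a sum over coordinates. Hence $V^*$ is at least $d$ times its one-dimensional value, however the coordinates depend on one another. The two $d$-dimensional mechanisms were shown above to be private. They are products of their one-dimensional versions, so their costs are exactly $d$ times the one-dimensional costs. All four parts follow. ∎

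## Appendix A. Non-asymptotic Bounds for $(0,\delta)$-Differential Privacy

For the $\ell^1$ and $\ell^2$ costs, the smoothing can be undone with less loss than in (5).

**Corollary 5.** *If $\epsilon=0$, then*
$$V^*\ge\frac{d\Delta}4\Big(\frac1\delta-\delta\Big)\quad\text{for the }\ell^1\text{ cost},\qquad V^*\ge\frac{d\Delta^2}{12}\Big(\frac1{\delta^2}-1\Big)\quad\text{for the }\ell^2\text{ cost}.$$

*Proof.* By Section V we may take $d=1$. Integrating (4) as in Corollary 3 gives $\mathbb EY\ge1/(4\delta)$ and $\mathbb EY^2\ge1/(12\delta^2)$. The second claim follows from $\mathbb EY^2=\mathbb EZ^2+\frac1{12}$.

For the first claim, note that $\mathbb E|z+U|=|z|$ when $|z|\ge\frac12$, and that $\mathbb E|z+U|\le|z|+\frac14$ for every $z$. Taking $t=0$ in (3) gives $\Pr[|Z|<\frac12]\le\delta$. Hence $\mathbb EY\le\mathbb E|Z|+\delta/4$. ∎

When $1/(2\delta)$ is an integer, the $\ell^1$ cost of uniform noise is $d\Delta/(4\delta)$. Its additive gap from the optimum is then at most $d\Delta\delta/4$, which tends to zero with $\delta$. The corresponding bounds in [3] are independent of $\delta$.

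## Appendix B. Lower Bounds for General Cost Functions

On the way to their main result, Geng and Viswanath prove two lower bounds for general scalar costs under side conditions. Neither is needed above. For completeness we derive both without duality. Here, unlike in the main proof, we iterate the half-line constraint, in the manner of group privacy and of [7].

**Theorem 6.** *Let $d=1$, $b=e^{-\epsilon}$ and $a=b(\delta+\theta/2)$, and suppose that $a\sum_{k=0}^{n-1}b^k=\frac12$ for an integer $n$. Let the cost be $\mathcal L(|x|)$, with $\mathcal L$ nondecreasing and $\mathcal L(0)=0$. If*
$$\sum_{k=1}^rb^k\big(2\mathcal L(k\Delta)-\mathcal L(1+(k-1)\Delta)-\mathcal L(1+k\Delta)\big)\ge\mathcal L(1) \tag{12}$$
*holds for $r=n-1$ or for $r=n$, then $V^*\ge2a\sum_{k=0}^{n-1}b^k\mathcal L(1+k\Delta)$.*

The case $r=n-1$ is the bound of [3, Theorem 8]. The case $\epsilon=0$, $r=n$ is the bound of [3, Theorem 2], whose hypothesis is (12) after telescoping.

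*Proof.* Let $X$ be private, and put $p=\Pr[X=0]$ and $T(j)=\Pr[X\ge j]+\Pr[X\le-j]$. Then $T(0)=1+p$ and $T(1)=1-p$, and (1) gives $T(j+\Delta)\ge b(T(j)-2\delta)$.

The numbers $s_k=1-2a\sum_{i=0}^{k-1}b^i$ satisfy $s_0=1$, $s_n=0$ and $s_{k+1}=b(s_k-2\delta)$. By induction,
$$T(k\Delta)\ge s_k+b^kp,\qquad T(1+k\Delta)\ge s_k-b^kp .$$
Since $T$ is nonincreasing and $\mathbb E\mathcal L(|X|)=\sum_{j\ge1}(\mathcal L(j)-\mathcal L(j-1))T(j)$, we obtain
$$\begin{aligned}\mathbb E\mathcal L(|X|)\ge{}&\mathcal L(1)(1-p)+\sum_{k=1}^r\big(\mathcal L(k\Delta)-\mathcal L(1+(k-1)\Delta)\big)(s_k+b^kp)\\&+\sum_{k=1}^r\big(\mathcal L(1+k\Delta)-\mathcal L(k\Delta)\big)(s_k-b^kp).\end{aligned}$$
Condition (12) says exactly that the coefficient of $p$ is nonnegative. Because $s_n=0$, the remaining terms sum to $\sum_{k=0}^{n-1}(s_k-s_{k+1})\mathcal L(1+k\Delta)$. Finally, $s_k-s_{k+1}=2ab^k$. ∎
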